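# Lack of self-averaging of the specific heat maxima in the three-dimensional random-field Ising model: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sample-dependent maxima of the specific heat of the three-dimensional Ising model in bimodal random fields $\pm\Delta$, as the linear size $L$ tends to infinity. For every sufficiently small $\Delta>0$ we determine the limiting distribution of the maximum over a low-temperature window in terms of the zeros of a Gaussian process. If the window is wide enough, this distribution has an exponential tail and the normalized variance tends to a positive constant. The variance at fixed temperature, integrated over the window, then decays as $L^{-3/2}$. For the maximum over all temperatures we prove that saturation of its mean forces lack of self-averaging. This implication is unconditional at weak randomness. It also holds for every $\Delta<6$ at which the model is ordered at low temperatures, as is expected for $\Delta=2$.

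## I. Introduction

The random-field Ising model (RFIM) [1] is the basic example of a ferromagnet whose disorder couples to the order parameter. We consider it on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^3$, with $N=L^3$ spins $S_x=\pm1$ and Hamiltonian
$$
\mathcal H=-\sum_{\langle x,y\rangle}S_xS_y-\Delta\sum_x\eta_xS_x . \tag{1}
$$
The $\eta_x=\pm1$ are independent and unbiased, and $\Delta>0$ is the randomness. Order at weak randomness and low temperature was proved by Imbrie and by Bricmont and Kupiainen [2], and a short proof was found by Ding and Zhuang [3]. Numerically, the ordered phase extends to $\Delta_c\approx2.2$ (see Ref. [6]).

Malakis and Fytas [4] measured the maximum $C^*$ of the specific heat of individual samples for $\Delta=2$ and $L\le32$. Its normalized variance $R_c$ appeared to approach $0.3$. They concluded that $C^*$ is not self-averaging, and suggested a connection with the question of whether its mean saturates. Later simulations indicated that self-averaging might be restored at weak randomness [5], and gave $R_c\to0.33(5)$ at $\Delta=2$ [6]. Data for $L=10$ were also read as a violation of self-averaging at fixed temperature inside the ordered phase [6]. The standard theory, in contrast, predicts relative variances of order $L^{-3}$ away from criticality [7].

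A physical picture is available. Dayan, Schwartz and Young [8] stressed the role of rare samples with two thermally populated states. Wu and Machta [9] traced sharp peaks near the transition to the reversal of large domains. To our knowledge, however, all evidence that the maxima fail to self-average is numerical or heuristic.

Here we prove two results on the limit $L\to\infty$.

* Whenever the model is ordered at low temperatures, $C^*$ exceeds any level $\lambda$ with asymptotic probability at least $e^{-\kappa(1+\lambda)}$. Hence $C^*$ cannot both saturate and self-average (Theorem 1).
* At weak randomness, the maximum over a low-temperature window has a limit law, which we identify. For wide enough windows it is not self-averaging, however small $\Delta>0$ is (Theorem 2).

The first proof perturbs the field distribution by $O(N^{-1/2})$, in the spirit of Chayes *et al.* [10]. We choose the perturbation so that it favors opposite phases at two temperatures. This is a finite-size counterpart of the first-order transitions predicted for asymmetric random fields [11]. The second proof adapts the contour method of Refs. [3,12] and the martingale approach to free-energy fluctuations of Aizenman and Wehr [13]. A central limit theorem for the RFIM free energy at one temperature is due to Chatterjee [14].

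Section II develops the tools. The theorems are stated and proved in Sec. III, and Sec. IV discusses what remains open.

## II. An analytical approach

Let $\beta=1/T$ and $M=\sum_xS_x$. We write $\mu$, $\langle\cdot\rangle$ and $\langle\cdot\,;\cdot\rangle$ for the Gibbs measure, its mean and its covariance. The symbols $\mathbb P$, $\mathbb E=[\cdot]_{av}$ and $\operatorname{Var}$ refer to the fields.

For $A\subset\Lambda$, $\partial A$ is the edge boundary and $\eta^A$ is $\eta$ reversed on $A$. We set $B_r(x)=x+[-r,r]^3$ and
$$D_xF=F|_{\eta_x=1}-F|_{\eta_x=-1}.$$
Positive constants $c,K$ may change from line to line, but never depend on the sample or on $L$, which is taken large. We use the FKG inequality [15]: increasing functions of the spins have nonnegative covariance, in arbitrary fields.

The model is called **ordered on** $I=[\beta_1,\beta_2]$ if, for some $m>0$, the event
$$
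G_L=\{\langle M^2\rangle\ge m^2N^2\text{ for all }\beta\in I\}
$$
has probability tending to one. On $G_L$,
$$
\mu(|M|\ge mN/2)\ge m^2/2\qquad(\beta\in I). \tag{2}
$$

### A. Response to a single field

Define
$$
f=\max\{-1,\min\{1,4M/(mN)\}\},\qquad \varphi=\varphi_\beta(\eta)=\langle f\rangle,\qquad \chi_x=\langle f;S_x\rangle\ge0 .
$$
Put $b=2\beta\Delta$. Reversing $\eta_x$ multiplies the Boltzmann weight by $e^{-b\eta_xS_x}$, so
$$
D_x\varphi=\frac{\chi_x\sinh b}{\langle e^{-b\eta_xS_x}\rangle},\qquad
\tfrac12(1-e^{-2b})\chi_x\le D_x\varphi\le\tfrac12e^{2b}\chi_x . \tag{3}
$$
For $B\ni x$, let $g_B$ and $f_B$ be the conditional means of $S_x$ and $f$ given the spins outside $B$. One spin flip changes $f$ by at most $8/(mN)$. Therefore
$$
|\chi_x-\langle f;g_B\rangle|=|\langle(f-f_B)(S_x-g_B)\rangle|\le16|B|/(mN). \tag{4}
$$

**Lemma 1.** *For sites $x,w$ within any fixed distance, $D_x\varphi\ge cD_w\varphi-K/N$, with $c$ independent of $m$. The constants are uniform for $\beta$ in compact subsets of $(0,\infty)$, and under an additional Boltzmann factor $e^{hM}$ with $|h|\le1$.*

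*Proof.* Let $w$ be a neighbor of $x$. We have $g_{\{x\}}=\tanh(\beta\sum_{y\sim x}S_y+\beta\Delta\eta_x+h)$, so $g_{\{x\}}-cS_w$ is increasing for small $c$. FKG and Eq. (4) give $\chi_x\ge c\chi_w-K/N$. Iterate along a path and use Eq. (3). ∎

Call $x$ **shielded** if $\eta=1$ on $B_r(x)\setminus\{x\}$, with $r$ as in the next lemma.

**Lemma 2.** *Let $0<\Delta<6$. There are an integer $r$ and a function $\varepsilon(\beta)$ tending to $0$ as $\beta\to\infty$, both depending only on $\Delta$, with the following property. If $x$ is shielded, $\eta_x=-1$ and $\varepsilon(\beta)\le1/2$, then*
$$
D_x\varphi\le\varepsilon(\beta)\sum_{w\in B_{r+1}(x)\setminus B_r(x)}\chi_w+K/N .
$$

*Proof.* For finite $A\subset\mathbb Z^3$ put $\mathcal E(A)=|\partial A|-\Delta|A|$. This is negative for large cubes. Choose $W$ minimal under inclusion among the sets with $\mathcal E<0$, and let $\delta=-\mathcal E(W)$.

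Suppose that $\eta=1$ on $W$ and that the set $A$ of plus spins does not contain $W$. We have $|\partial(A\cup W)|+|\partial(A\cap W)|\le|\partial A|+|\partial W|$. Hence setting all spins of $W$ to plus changes the energy by at most $2\mathcal E(W)-2\mathcal E(A\cap W)\le-2\delta$. Whatever the other spins, $W$ thus contains a minus spin with probability at most $2^{|W|}e^{-2\beta\delta}$.

Each neighbor of $x$ lies in a translate of $W$ that avoids $x$: translate to that neighbor a point of $W$ which is extreme in the relevant direction. Choose $r$ so that these six translates lie in $B=B_r(x)$. For any spins outside $B$, the conditional probability of $S_x=-1$ is then at most
$$\varepsilon(\beta)=6\cdot2^{|W|}e^{-2\beta\delta}+e^{-2\beta(6-\Delta)} .$$
So $g_B$ takes values in $[1-2\varepsilon,1]$. It depends only on the spins $S_w$ in the shell $B_{r+1}(x)\setminus B$, and hence $\varepsilon\sum_wS_w-g_B$ is increasing. FKG and Eq. (4) give $\chi_x\le\varepsilon\sum_w\chi_w+K/N$. Finally $\langle e^{bS_x}\rangle\ge e^b/2$, so $D_x\varphi\le\chi_x$ by Eq. (3). ∎

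### B. Weakly biased ensembles

Choose a maximal set $\Lambda_0$ of *centers* whose cubes $B_{r+1}(x)$ are disjoint. Every site is within distance $2r+2$ of a center. Lemma 1 and Eq. (3) give, for every sample,
$$
\sum_{x\in\Lambda_0}D_x\varphi\ \ge\ c\sum_{w\in\Lambda}D_w\varphi-K\ \ge\ c'\langle f;M\rangle-K . \tag{5}
$$

Let $\Lambda_1\supset\Lambda_0$ be the complement of $\bigcup_{x\in\Lambda_0}(B_r(x)\setminus\{x\})$. We define an ensemble $\mathbb P_{u,t}$ as follows. The fields outside $\Lambda_1$ are independent and unbiased. Given these, the fields in $\Lambda_1$ are independent, with mean $(u+t)/\sqrt N$ at shielded centers and $u/\sqrt N$ elsewhere. The parameters $u,t$ stay bounded as $L\to\infty$.

The density $d\mathbb P_{u,t}/d\mathbb P$ has second moment at most $[1+(|u|+|t|)^2/N]^N$. By the Cauchy–Schwarz inequality, every event $\mathcal B$ satisfies
$$
\mathbb P(\mathcal B)\ge e^{-(|u|+|t|)^2}\,\mathbb P_{u,t}(\mathcal B)^2 . \tag{6}
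$$
The derivatives of $\Phi_\beta(u,t)=\mathbb E_{u,t}\varphi_\beta$ are
$$
\partial_u\Phi=\frac1{2\sqrt N}\sum_{w\in\Lambda_1}\mathbb E_{u,t}D_w\varphi\ge0,\qquad
\partial_t\Phi=\frac1{2\sqrt N}\sum_{x\in\Lambda_0}\mathbb E_{u,t}\big[\mathbf 1_{x\text{ shielded}}D_x\varphi\big]. \tag{7}
$$

**Lemma 3.** *Let $0<\Delta<6$ and $\beta_1>0$. There are $a>0$ and $\bar\beta>\beta_1$, depending only on $\Delta$ and $\beta_1$, with the following property. If $\beta_2\ge\bar\beta$ and the model is ordered on $[\beta_1,\beta_2]$, there is $U>0$ such that, for each $t>4U/a$ and all large $L$,*
$$
\mathbb P_{u,t}\big(\varphi_{\beta_1}\ge\tfrac12,\ \varphi_{\beta_2}\le-\tfrac12\big)\ge0.9
\quad\text{for all }u\in\mathcal J_t=[\,U-at,\ -U-at/2\,].
$$

*Proof. Step 1: the response at $\beta_1$.* Let $x$ be a center and $w\in B_r(x)$. Since $D_w\varphi$ does not depend on $\eta_w$, two applications of Lemma 1 give
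$$D_x\varphi(\eta^{\{w\}})\ge cD_x\varphi(\eta)-K/N .$$
By iteration, the same bound holds with other constants when all fields in $B_r(x)\setminus\{x\}$ are set to $1$.

The fields inside $B_r(x)$ are independent of those outside, and $D_x\varphi$ does not depend on $\eta_x$. Hence
$$\mathbb E_{u,t}[\mathbf 1_{x\text{ shielded}}D_x\varphi]\ge c\,\mathbb E_{u,t}D_x\varphi-K/N .$$
Equations (5) and (7) now yield
$$
\partial_t\Phi_{\beta_1}\ge a\,\partial_u\Phi_{\beta_1}-K/\sqrt N, \tag{8}
$$
where $a>0$ depends only on $\Delta$ and $\beta_1$.

*Step 2: the response at $\beta_2$.* Given all other fields, a center has $\eta_x=-1$ with probability at least $1/4$. The shells of different centers are disjoint subsets of $\Lambda_1$. Lemma 2 and Eqs. (3) and (7) therefore give, for $\beta_2$ above a threshold $\bar\beta(\beta_1,\Delta)$,
$$
\partial_t\Phi_{\beta_2}\le\frac{8\varepsilon(\beta_2)}{1-e^{-4\beta_1\Delta}}\,\partial_u\Phi_{\beta_2}+\frac K{\sqrt N}\le\frac a2\,\partial_u\Phi_{\beta_2}+\frac K{\sqrt N}. \tag{9}
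$$
Integrating Eqs. (8) and (9) along straight lines, we obtain, uniformly for bounded $u$,
$$
\Phi_{\beta_1}(u,t)\ge\Phi_{\beta_1}(u+at,0)-o(1),\qquad
\Phi_{\beta_2}(u,t)\le\Phi_{\beta_2}(u+at/2,0)+o(1). \tag{10}
$$

*Step 3: a bounded bias selects the phase.* Fix $\beta\in\{\beta_1,\beta_2\}$. Let $Z$ be the partition function and $Z_\pm$ its restriction to $\pm M\ge mN/2$. The variable $\ln(Z_+/Z_-)$ is odd in $\eta$, and reversing one field changes it by at most $4\beta\Delta$. Its variance is thus at most $4\beta^2\Delta^2N$. With probability at least $0.99$, its modulus is at most $K_0\sqrt N$, where $K_0=20\beta_2\Delta$. If $G_L$ also holds, Eq. (2) gives
$$Z_+\ge\tfrac14m^2e^{-K_0\sqrt N}Z .$$
Insert a Boltzmann factor $e^{sM/\sqrt N}$ with $s\ge0$. In such a sample, the Gibbs probability of $M<mN/4$ becomes at most $4m^{-2}e^{(K_0-sm/4)\sqrt N}$.

Let $\Psi(u,s)$ denote $\mathbb E_{u,0}\varphi$ with this factor inserted. For $s_0=4(K_0+1)/m$ we have shown that $\Psi(0,s_0)\ge0.98-o(1)$. Since $\partial_s\Psi=\mathbb E_{u,0}\langle f;M\rangle/\sqrt N$, Eqs. (5) and (7) give
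$$\partial_u\Psi\ge c\,\partial_s\Psi-K/\sqrt N .$$
Integrate from $(0,s_0)$ to $(U,0)$, where $U=s_0/c$. By monotonicity in $u$ and spin-flip symmetry,
$$
\Phi_\beta(u,0)=-\Phi_\beta(-u,0)\ge0.98-o(1)\qquad(u\ge U).
$$

For $u\in\mathcal J_t$, Eq. (10) now gives $\Phi_{\beta_1}(u,t)\ge0.98-o(1)$ and $\Phi_{\beta_2}(u,t)\le-0.98+o(1)$. As $|\varphi|\le1$, Markov's inequality shows that each of the two events in the lemma fails with probability at most $0.04+o(1)$. ∎

### C. Contours at weak randomness

An edge is *broken* if its two spins differ. Two edges are adjacent if they share a plaquette. A *contour* is a connected component of the broken edges. It is *small* if its diameter in the maximum norm is at most $L/4$, and *large* otherwise. A contour with $n$ edges has diameter at most $n$.

A contour meets every plaquette in an even number of edges. A small contour is therefore the edge boundary of a set, its *interior*, contained in its bounding box. Reversing the spins of the interior deletes that contour and leaves the others unchanged.

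If there is no large contour, deleting all contours produces a constant configuration $\pm1$. This defines the sets $\Omega^\pm$. The remaining configurations form $\Omega^0$. In $\Omega^+$, each nearest-neighbor cluster of minus spins lies in the interior of a contour. Indeed, one of its sites does, and none of its internal edges is broken. We write $\mu^\pm$ and $\langle\cdot\rangle^\pm$ for the Gibbs measure conditioned on $\Omega^\pm$.

The next lemma is a version, on the torus and with a tail bound, of the coarse-graining estimate of Refs. [3,12].

**Lemma 4.** *Among the sets $A$ with $|A|\le N/2$ and $|\partial A|=n$, let $\mathcal A$ be either*

*(a) those for which $\partial A$ is connected and contains a prescribed edge, or*

*(b) those for which every component of $\partial A$ has at least $L/4$ edges.*

*Let $Z'(\eta)$ be the partition function restricted to any fixed nonempty set of configurations. There are absolute constants $c,K$ such that $|\mathcal A|\le e^{Kn}$ and, for $\Delta\le c$ and all $\beta$,*
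$$
\mathbb P\Big(\max_{A\in\mathcal A}Z'(\eta^A)/Z'(\eta)>e^{\beta n}\Big)\le K\exp(-cn^{1/4}/\Delta^2).
$$

*Proof.* We use two standard isoperimetric inequalities. In a box $B$ with sides between $\ell$ and $4\ell$, $\min(|A\cap B|,|B\setminus A|)$ is at most $K\ell$ times the number of edges of $\partial A$ inside $B$. On the torus, $|A|^{2/3}\le Kn$.

Let $k_*$ be the largest $k$ with $2^k\le\min(\sqrt n,L/4)$. For $k\le k_*$ put $\ell=2^k$, and partition each axis into intervals with lengths in $[\ell,2\ell)$. Let $A_k$ be the union of the resulting boxes that are at least half filled by $A$. Thus $A_0=A$. Set $A_{k_*+1}=\emptyset$. The two inequalities bound the symmetric differences:
$$
|A_k\oplus A_{k+1}|\le K2^kn\qquad(0\le k\le k_*). \tag{11}
$$

We next count the possible sets $A_k$. Up to complementation, $A_k$ is determined by its *interfaces*, the pairs of adjacent boxes of which exactly one belongs to $A_k$. By the first inequality, each such pair contains at least $c\ell^2$ edges of $\partial A$. So there are at most $Kn/\ell^2$ interfaces.

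If $\ell^2>L/4$, the whole torus contains at most $K\ell^3$ adjacent pairs. Otherwise, consider the boxes of scale $\ell^2$ met by $\partial A$. A component with $n'$ edges meets a connected set of at most $K(1+n'/\ell^2)$ of them. In both families $n'\ge\ell^2$, so the total is at most $Kn/\ell^2$.

Given one root box in each connected piece, there are at most $e^{Kn/\ell^2}$ such collections. In family (a) the root is prescribed. In family (b) the roots can be chosen in at most $[1+(L/\ell^2)^3]^{4n/L}\le e^{Kn/\ell^2}$ ways. Each box of the collection meets at most $K\ell^3$ adjacent pairs of scale $\ell$.

In all cases it remains to choose at most $Kn/\ell^2$ interfaces from at most $K(n/\ell^2)\ell^3$ candidates. Hence
$$
\#\{A_k:A\in\mathcal A\}\le\exp[K(k+1)n4^{-k}]. \tag{12}
$$
The case $k=0$ bounds $|\mathcal A|$.

Put $Y_A=\beta^{-1}\ln Z'(\eta^A)$. The difference $Y_A-Y_{A'}$ is odd under reversal of the fields in $A\oplus A'$, and one field changes it by at most $4\Delta$. Conditioning on the other fields, the bounded-differences inequality [16] gives
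$$\mathbb P(Y_A-Y_{A'}>\theta)\le\exp[-\theta^2/(8\Delta^2|A\oplus A'|)].$$
Take $\theta_k=n2^{-k/4}/7$, so that $\sum_k\theta_k<n$. Write $Y_A-Y_\emptyset=\sum_k(Y_{A_k}-Y_{A_{k+1}})$. By Eqs. (11) and (12), the probability in the lemma is at most
$$
\sum_{k\le k_*}\exp\big[K(k+1)n4^{-k}-cn2^{-3k/2}/\Delta^2\big].
$$
For small $\Delta$ the negative term dominates at every $k$. Since $n2^{-3k_*/2}\ge n^{1/4}$, the claim follows. ∎

Let $\langle\cdot\rangle^\pm_R$ denote the Gibbs mean in $B_R=B_R(x)$ with $\pm$ boundary conditions.

**Lemma 5.** *There are $\Delta_0\in(0,1)$ and $\beta_0$ such that, for $\Delta\le\Delta_0$ and $\beta\ge\beta_0$:*

*(a) $\mathbb E\mu(\Omega^0)\le Ke^{-cL^{1/4}}$;*

*(b) $\mathbb E\langle S_x\rangle^+\ge1/2$;*

*(c) $\mathbb E|\langle g\rangle^+-\langle g\rangle_R^+|\le Ke^{-cR^{1/4}}$ for $8\le R\le L/40$, where $g=S_x$ or $g=S_xS_y$ with $y\sim x$.*

*Proof.* If all $n$ edges of $\partial A$ are broken, reversing both the spins and the fields on $A$ lowers the energy by $2n$. Consider a set of such configurations whose images remain in the set defining $Z'$. Its relative weight is at most $e^{-2\beta n}Z'(\eta^A)/Z'(\eta)$, as in Ref. [3].

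Deleting the small contours shows that the union of the large ones is $\partial A$ for some $A$ in family (b). Apply Lemma 4 to the full partition function and sum over $n\ge L/4$. This proves (a).

Deleting a contour preserves $\Omega^+$. Lemma 4 for family (a) therefore gives
$$
\mathbb E\mu^+(\text{a given edge lies in a contour with }n\text{ edges})\le e^{(K-\beta)n}+Ke^{-cn^{1/4}/\Delta^2}. \tag{13}
$$
If $S_x=-1$, then $x$ is interior to a contour. Multiplying Eq. (13) by $Kn^3$ and summing over $n$ proves (b) for suitable $\beta_0$ and $\Delta_0$.

For (c), let $\mathcal D$ be the union of the minus clusters not contained in $B_R$. Let $V$ consist of the sites of $B_R$ that are neither in nor adjacent to $\mathcal D$. The configurations with given $\mathcal D$ are minus on $\mathcal D$, arbitrary on $V$, and plus elsewhere. Call $\mathcal D$ *good* if $V\supset B_{R/2}$ and every component of $\partial\mathcal D$ meeting $B_{R+2}$ has diameter at most $R/4$.

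Suppose $\mathcal D$ is good. The components of $\partial\mathcal D$ that miss $B_{R+2}$ are contours for every choice of spins in $V$, and all other contours lie in $B_{2R}$. Membership in $\Omega^+$ thus does not depend on the spins in $V$. So, given $\mathcal D$, $\mu^+$ is the Gibbs measure in $V$ with plus boundary conditions.

Let $\delta_R=\mu^+(\mathcal D\text{ is not good})$. For increasing $g$ with values in $[0,1]$ and support in $B_1$, FKG monotonicity in the domain gives
$$
\langle g\rangle^+_R-\delta_R\le\langle g\rangle^+\le\langle g\rangle^+_{R/2}+\delta_R .
$$
If $\mathcal D$ is not good, some contour of diameter greater than $R/4$ has a bounding box meeting $B_{R+2}$. Hence $\mathbb E\delta_R\le Ke^{-cR^{1/4}}$ by Eq. (13). Now use the lower bound at $R$ and the upper bound at $2R$. Both $S_x$ and $S_xS_y$ are linear combinations of such functions $g$, so (c) follows. ∎

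Since $|\partial_\beta\ln\mu(\Omega^0)|\le KN$, a grid of spacing $1/N$ extends (a) to any compact interval $I\subset[\beta_0,\infty)$:
$$
\mathbb E\max_I\mu(\Omega^0)\le KNe^{-cL^{1/4}}. \tag{14}
$$

### D. The free energies of the two phases

Let $F^\pm(\beta)$ be the logarithm of the partition function restricted to $\Omega^\pm$. Then $F^-(\eta)=F^+(-\eta)$. Define
$$X_L=(F^+-F^-)/\sqrt N .$$
Primes denote $\beta$-derivatives, and $\|\cdot\|_k$ is the maximum on $I$ of the derivatives of order at most $k$.

**Lemma 6.** *Let $0<\Delta\le\Delta_0$ and $I=[\beta_1,\beta_2]$, with $\beta_0\le\beta_1<\beta_2$.*

*(a) $\mathbb E\|F^\pm-\mathbb EF^\pm\|_k^p\le K_{k,p}N^{p/2}$ for all $k\ge0$ and $p\ge2$.*

*(b) $\beta^2(\mathbb EF^\pm)''/N$ converges uniformly to a smooth function $C_0(\beta)$.*

*(c) In every norm $\|\cdot\|_k$, $X_L$ converges in law to a smooth centered Gaussian process $X$, with $\min_I\operatorname{Var}X(\beta)>0$.*

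*(d) The model is ordered on $I$.*

*Proof.* Take $g$ as in Lemma 5(c). Let $v(\beta)$ be $\langle g\rangle^+_{2R}-\langle g\rangle^+_R$ if $R\le L/80$, and $\langle g\rangle^+-\langle g\rangle^+_R$ if $L/80<R\le L/40$. Derivatives in $\beta$ are cumulants involving energies of size $O(R^3)$, so $\|v\|_j\le K_jR^{3j}$. Lemma 5(c) gives $\mathbb E\int_I|v|\le Ke^{-cR^{1/4}}$. The Gagliardo–Nirenberg inequality on an interval reads
$$
\|v\|_k\le K\Big(\int_I|v|\Big)^{1/(k+2)}\|v\|_{k+1}^{(k+1)/(k+2)} .
$$
So every moment of $\|v\|_k$ decays faster than any power of $R$. Summing over dyadic scales,
$$
\mathbb E\|\langle g\rangle^\pm-\langle g\rangle^\pm_R\|_k^p\le K_{k,p}R^{-p}\qquad(8\le R\le L/40). \tag{15}
$$
The same estimate shows that $\langle g\rangle_R^\pm$ converges in these norms to a function $\langle g\rangle^\pm_\infty$ of the fields on $\mathbb Z^3$. Taking $R=8$ shows that all moments of $\|\langle g\rangle^\pm\|_k$ are bounded in $L$.

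(a) Reversing one field gives
$$
D_xF^\pm=\psi(\eta_x,\langle S_x\rangle^\pm),\qquad\psi(\eta,s)=-\eta\ln(\cosh b-\eta s\sinh b).
$$
The function $\psi$ is smooth in $(\beta,s)\in I\times[-1,1]$, with $\partial_s\psi\ge c>0$. Hence all moments of $\|D_xF^\pm\|_k$ are bounded.

Order $\{1,\dots,L\}^3$ lexicographically. Any function $F$ of the fields has the martingale decomposition
$$
F-\mathbb EF=\tfrac12\sum_x\eta_x\,\mathbb E[D_xF\mid\eta_y,\ y<x]. \tag{16}
$$
Burkholder's inequality [17] gives $\mathbb E|F-\mathbb EF|^p\le K_pN^{p/2}\max_x\mathbb E|D_xF|^p$. Apply this to the derivatives of $F^\pm$ and use $\max_I|v|\le K\int_I(|v|+|v'|)$.

(b) By translation invariance, $(\mathbb EF^\pm)'/N=\mathbb E\langle\sum_{i=1}^3S_0S_{e_i}+\Delta\eta_0S_0\rangle^+$. By Eq. (15), this converges with all its derivatives.

(c) Equation (16) gives $X_L=N^{-1/2}\sum_x\eta_x\xi_x(\beta)$, where $\xi_x$ is bounded and depends only on earlier fields. Replacing $\langle S_x\rangle^\pm$ by $\langle S_x\rangle_R^\pm$ changes $\xi_x$ by $O(1/R)$ in root mean square. Except at $O(RL^2)$ sites, the modified variables are translates of one local function.

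Apply the law of large numbers for finitely dependent variables, and then let $R\to\infty$. This gives
$$N^{-1}\sum_x\xi_x(\beta)\xi_x(\tilde\beta)\to\mathbb E[\xi(\beta)\xi(\tilde\beta)]$$
in probability, where
$$
\xi(\beta)=\tfrac12\,\mathbb E\big[\psi(\eta_0,\langle S_0\rangle^+_\infty)-\psi(\eta_0,\langle S_0\rangle^-_\infty)\ \big|\ \eta_y,\ y<0\big]. \tag{17}
$$
The increments are uniformly $O(N^{-1/2})$ and their conditional covariances converge. The martingale central limit theorem [17] thus gives Gaussian finite-dimensional limits, with covariance $\mathbb E[\xi(\beta)\xi(\tilde\beta)]$. Part (a) gives tightness in every norm $\|\cdot\|_k$.

FKG gives $\langle S_0\rangle_\infty^+\ge\langle S_0\rangle_\infty^-$. With $\partial_s\psi\ge c$ and Lemma 5(b), this bounds $\mathbb E\xi(\beta)$, and hence $\operatorname{Var}X(\beta)$, away from zero.

(d) For fixed $R$, the functions $\langle S_x\rangle_R^+$ are finitely dependent and uniformly Lipschitz in $\beta$. Their spatial average converges to its mean uniformly on $I$, in probability. By Eq. (15) and Lemma 5(b), with probability tending to one, $\pm\langle M\rangle^\pm\ge N/4$ throughout $I$. Together with Eq. (14), this gives order with $m=1/5$. ∎

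## III. Lack of self-averaging of the specific heat maxima

The specific heat of a sample, its maxima, and their normalized variances are
$$
C_L(\beta)=\frac{\beta^2}{N}\langle\mathcal H;\mathcal H\rangle,\qquad C^*=\sup_{\beta>0}C_L(\beta),\qquad C_I^*=\max_{\beta\in I}C_L(\beta),
$$
$$
R_c=\operatorname{Var}C^*/[C^*]_{av}^2,\qquad R_I=\operatorname{Var}C_I^*/[C_I^*]_{av}^2 .
$$
Self-averaging means that the normalized variance tends to zero. The ratio $R_c$ is the one studied in Ref. [4]. Below, $\bar\beta(\beta_1,\Delta)$ is the threshold of Lemma 3.

**Theorem 1.** *Let $0<\Delta<6$, $\beta_1>0$ and $\beta_2\ge\bar\beta(\beta_1,\Delta)$. If the model is ordered on $I=[\beta_1,\beta_2]$, there is $\kappa<\infty$ such that*
$$
\liminf_{L\to\infty}\mathbb P(C_I^*>\lambda)\ge e^{-\kappa(1+\lambda)}\qquad\text{for every }\lambda>0. \tag{18}
$$
*Consequently, along any sequence of sizes on which $[C^*]_{av}\le\bar C<\infty$,*
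$$
\liminf R_c\ge\bar C^{-2}e^{-\kappa(2+\bar C)}>0 . \tag{19}
$$

*Proof.* We show that samples spend little of the interval $I$ between the two phases, so those that change phase must do so quickly.

Suppose that $G_L$ holds and $|\varphi_\beta|\le1/2$. Write
$$\langle f;M\rangle=\langle(f-\varphi)(M-\varphi mN/4)\rangle .$$
The product on the right is nonnegative for every configuration. It is at least $3mN/16$ when $|M|\ge mN/2$. By Eq. (2), $\langle f;M\rangle\ge m^3N/16$. Since $D_x\varphi\ge0$ in every sample, Eqs. (5) and (7) imply
$$
\partial_u\Phi_\beta(u,t)\ge c\sqrt N\ \mathbb P_{u,t}\big(G_L,\ |\varphi_\beta|\le\tfrac12\big),
$$
with $c$ independent of $u$, $t$ and $\beta\in I$.

Let $\tau$ be the Lebesgue measure of $\{\beta\in I:|\varphi_\beta|\le1/2\}$. Integrate over $u$ and $\beta$, using $|\Phi|\le1$. Then
$$
\int_{\mathcal J_t}\mathbb E_{u,t}[\tau\mathbf 1_{G_L}]\,du\le K/\sqrt N, \tag{20}
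$$
with $K$ independent of $t$.

Let $\mathcal B$ be the event that $G_L$ holds, $\varphi_{\beta_1}\ge1/2$, $\varphi_{\beta_2}\le-1/2$, and $C_I^*\le\lambda$. On $\mathcal B$,
$$|\partial_\beta\varphi|=|\langle f;\mathcal H\rangle|\le\langle\mathcal H;\mathcal H\rangle^{1/2}\le\sqrt{\lambda N}/\beta_1 .$$
Since $\varphi$ crosses $[-1/2,1/2]$, it follows that $\tau\ge\beta_1/\sqrt{\lambda N}$. Equation (20) therefore gives
$$\int_{\mathcal J_t}\mathbb P_{u,t}(\mathcal B)\,du\le K_1\sqrt\lambda,$$
with $K_1$ independent of $t$ and $\lambda$.

Choose $t$ so that the length $at/2-2U$ of $\mathcal J_t$ equals $4K_1\sqrt\lambda$. Then some $u\in\mathcal J_t$ has $\mathbb P_{u,t}(\mathcal B)\le1/4$. For this $u$, Lemma 3 gives
$$\mathbb P_{u,t}(C_I^*>\lambda\text{ or }G_L\text{ fails})\ge1/2 .$$
Moreover $|u|+t\le K(1+\sqrt\lambda)$. Equation (6) and $\mathbb P(G_L)\to1$ yield Eq. (18).

If $[C^*]_{av}\le\bar C$, then $\operatorname{Var}C^*\ge\mathbb P(C^*>\bar C+1)$. As $C^*\ge C_I^*$, Eq. (19) follows. ∎

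At weak randomness we can verify the hypothesis of Theorem 1 and identify the limit of $C_I^*$. Recall that $X$ is the centered Gaussian process with covariance $\mathbb E[\xi(\beta)\xi(\tilde\beta)]$, where $\xi$ is given by Eq. (17).

**Theorem 2.** *Let $0<\Delta\le\Delta_0$ and $I=[\beta_1,\beta_2]$, with $\beta_0\le\beta_1<\beta_2$. The zero set $\mathcal Z$ of $X$ in $I$ is almost surely finite, and the following statements hold.*

*(i) $C_I^*$ converges in law, with all moments, to*
$$
C_\infty=\max\Big\{\max_IC_0,\ \ \max_{\beta\in\mathcal Z}\big[C_0(\beta)+\tfrac14\beta^2X'(\beta)^2\big]\Big\}, \tag{21}
$$
*where the second entry is omitted if $\mathcal Z$ is empty.*

*(ii) $\mathbb E[(C_L(\beta)-C_0(\beta))^2]\to0$ uniformly on $I$, and*
$$
\lim_{L\to\infty}L^{3/2}\int_I\operatorname{Var}C_L(\beta)\,d\beta=\frac16\,\mathbb E\sum_{\beta\in\mathcal Z}\beta^4|X'(\beta)|^3<\infty. \tag{22}
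$$

*(iii) If $\beta_2\ge\bar\beta(\beta_1,\Delta)$, then $e^{-K\lambda}\le\mathbb P(C_\infty\ge\lambda)\le e^{-c\lambda}$ for large $\lambda$, the limit in Eq. (22) is positive, and*
$$
\lim_{L\to\infty}R_I>0,\qquad\lim_{L\to\infty}[C_I^*]_{av}>\lim_{L\to\infty}\max_I\,[C_L]_{av}. \tag{23}
$$
*Moreover, the conclusions of Theorem 1 hold with no assumption of order.*

*Proof.* The variance of $\mathcal H$ conditioned on $\Omega^+\cup\Omega^-$ is the second derivative of $\ln(e^{F^+}+e^{F^-})$. It equals
$$
\pi(F^+)''+(1-\pi)(F^-)''+\pi(1-\pi)N(X_L')^2,\qquad\pi=(1+e^{-\sqrt NX_L})^{-1}.
$$
Removing the conditioning changes this variance by at most $KN^2\mu(\Omega^0)$. Lemma 6(a) and Eq. (14) therefore give
$$
C_L=\frac{\beta^2(\mathbb EF^+)''}{N}+Q_L+\rho_L,\qquad Q_L=\frac{\beta^2(X_L')^2}{4\cosh^2(\sqrt NX_L/2)}, \tag{24}
$$
where $\mathbb E\max_I|\rho_L|^p\le K_pN^{-p/2}$. All moments of $\max_IQ_L$ are bounded in $L$.

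Bulinskaya's lemma [18] states that a continuously differentiable process with uniformly bounded one-point densities almost surely has no point where it vanishes together with its derivative. By Lemma 6(c), it applies to $X$. Almost surely, then, the zeros of $X$ are simple, finite in number, and not at the endpoints of $I$. By the Skorokhod representation, we may assume $\|X_L-X\|_2\to0$ almost surely when computing limits of functionals of $X_L$.

(i) Outside any neighborhood of $\mathcal Z$, $Q_L\to0$ uniformly. Everywhere, $0\le Q_L\le\beta^2(X_L')^2/4$, and the upper bound is attained at the zeros of $X_L$. Each point of $\mathcal Z$ is a limit of such zeros, because $X$ changes sign there. Hence $\max_I(C_0+Q_L)\to C_\infty$. Equation (24), Lemma 6(b) and the moment bounds give (i).

(ii) For any convergent sequence $\beta_L\to\beta$ in $I$, we have $X(\beta)\ne0$ almost surely, so $Q_L(\beta_L)\to0$. Thus $\max_I\mathbb EQ_L^2\to0$, which proves the first claim.

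Let $\Theta(s)=\int_0^s\cosh^{-4}(v/2)\,dv$, so that $\Theta(\pm\infty)=\pm4/3$. Integration by parts gives
$$
16\sqrt N\int_IQ_L^2\,d\beta=\Big[\beta^4(X_L')^3\,\Theta(\sqrt NX_L)\Big]_{\beta_1}^{\beta_2}-\int_I\big(\beta^4(X_L')^3\big)'\,\Theta(\sqrt NX_L)\,d\beta .
$$
The right side is bounded by $K\|X_L\|_2^3$ and is therefore uniformly integrable. Outside $\mathcal Z$, $\Theta(\sqrt NX_L)\to\frac43\operatorname{sgn}X$. So the right side converges to $\frac83\sum_{\mathcal Z}\beta^4|X'|^3$, and $\sqrt N\int_I\mathbb EQ_L^2$ converges to the right side of Eq. (22).

The same integration by parts with $\cosh^{-2}$ gives $\sqrt N\int_I\mathbb EQ_L\le K$. Since $\max_I\mathbb EQ_L\to0$, it follows that $\sqrt N\int_I(\mathbb EQ_L)^2\to0$. Finally, $\rho_L$ changes $(\int_I\operatorname{Var}C_L)^{1/2}$ by $O(N^{-1/2})$, which is negligible on the scale $N^{-1/4}$. This proves Eq. (22).

(iii) By Lemma 6(d), Theorem 1 applies. Together with (i), it gives the lower bound on the tail of $C_\infty$. The upper bound follows from
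$$C_\infty\le\max_IC_0+\tfrac14\beta_2^2\max_I(X')^2$$
and the Gaussian tail of the maximum of a continuous Gaussian process [18].

Thus $C_\infty$ is unbounded and has finite moments, so $\lim R_I=\operatorname{Var}C_\infty/(\mathbb EC_\infty)^2>0$. Also $C_\infty\ge\max_IC_0$, with strict inequality with positive probability. By (ii), $\max_I[C_L]_{av}\to\max_IC_0$, which proves the second part of Eq. (23). Lastly, $\mathcal Z$ must be nonempty with positive probability. Its points are simple zeros, so the limit in Eq. (22) is positive. ∎

## IV. Conclusions

We have proved that specific heat maxima of the three-dimensional RFIM fail to self-average in the thermodynamic limit. The failure occurs at arbitrarily weak randomness and away from criticality.

Equation (24) displays the mechanism. The free energies of the two ordered phases differ by a random function of temperature of order $L^{3/2}$. Each zero of this function produces a peak of width of order $L^{-3/2}$ and of random height of order one. These peaks survive in the maximum of a sample but vanish from the averaged curve. This accounts, within the ordered phase, for a gap between the two kinds of average compared in Ref. [4]. At fixed temperature the specific heat does self-average, but its integrated variance is of order $L^{-3/2}$ instead of $L^{-3}$.

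For the maximum over all temperatures, Theorem 1 establishes a connection of the kind suggested in Ref. [4]: if $[C^*]_{av}$ saturates, $R_c$ stays bounded away from zero. We have not determined whether $[C^*]_{av}$ saturates. If the critical peak makes it diverge, our results do not decide the limit of $R_c$. For $\Delta=2$, Theorem 1 also assumes low-temperature order, which is supported by simulations but remains unproved.
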